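\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Exa}[equation]{Example}

\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\Coind}{CoInd}
\dmo{\Ind}{Ind}
\dmo{\Res}{Res}
\dmo{\Hom}{Hom}
\dmo{\Id}{Id}
\dmo{\Mod}{Mod}
\dmo{\SH}{SH}
\dmo{\Sp}{Sp}
\dmo{\Spec}{Spec}
\dmo{\ch}{ch}
\dmo{\rk}{rk}
\nc{\MMod}{\,\text{-}\Mod}
\nc{\Fl}{\mathrm{Fl}}
\nc{\MU}{\mathrm{MU}}
\nc{\bbS}{\mathbb{S}}
\nc{\bbZ}{\mathbb{Z}}
\nc{\bbQ}{\mathbb{Q}}
\nc{\bbF}{\mathbb{F}}
\nc{\cG}{\mathcal{G}}
\nc{\cH}{\mathcal{H}}
\nc{\cO}{\mathcal{O}}
\nc{\cV}{\mathcal{V}}
\nc{\cW}{\mathcal{W}}
\nc{\cat}[1]{\mathscr{#1}}
\nc{\inv}{^{-1}}

\begin{document}

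\title[Restriction to closed subgroups as extension-of-scalars]{Restriction to closed subgroups as extension-of-scalars in equivariant stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed subgroups $H$ of a compact Lie group $G$ for which restriction from the $\infty$-category of $G$-spectra to that of $H$-spectra is an extension-of-scalars. This happens exactly when $\pi_0W_H(K)\to\pi_0W_G(K)$ is injective for every closed subgroup $K\le H$. The proof rests on a relative form of Borel's theorem on torsion in compact Lie groups.
\end{abstract}

\maketitle

\tableofcontents

%------------------------------------------------------------------------------
\section{Introduction and main results}
%------------------------------------------------------------------------------

Let $G$ be a compact Lie group. Balmer, Dell'Ambrogio and Sanders proved that restriction of genuine $G$-spectra to a closed subgroup $H$ of \emph{finite index} is an extension-of-scalars~\cite[Thm.\,1.1]{BDS15}. Mathew, Naumann and Noel gave the $\infty$-categorical form of this result; see~\cite[Thm.\,5.32]{MNN17} and the remark following it. Both papers show that the statement can fail when $G/H$ has positive dimension, the first for non-trivial finite subgroups of connected groups and the second for $C_2\le U(1)$. In this article we treat all closed subgroups.

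We write $\Sp_G$ for the $\infty$-category of genuine $G$-spectra, $\SH(G)$ for its homotopy category, and $W_G(K)=N_G(K)/K$ for the Weyl group of a closed subgroup. The ring in question is the commutative algebra
\[
A^G_H:=\Coind_H^G(\bbS)=F(G/H_+,\bbS).
\]

\begin{Thm}\label{thm:main}
Let $G$ be a compact Lie group and let $H\le G$ be any closed subgroup. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item There is a symmetric monoidal equivalence $\Sp_H\simeq A^G_H\MMod_{\Sp_G}$ which identifies restriction with extension-of-scalars along $\bbS\to A^G_H$.
\item The functor $\Coind_H^G:\SH(H)\to\SH(G)$ is conservative. In other words, the restrictions of $G$-spectra generate $\SH(H)$ as a localizing subcategory.
\item The functor $\Coind_H^G$ is conservative on rational $H$-spectra.
\item For every closed subgroup $K\le H$, the map $\pi_0W_H(K)\to\pi_0W_G(K)$ is injective.
\end{enumerate}
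\end{Thm}

If $H$ has finite index then $W_H(K)$ is open in $W_G(K)$, so (d) holds. It also holds, whatever $G$ is, when $H$ is a torus, a product of unitary groups, or the centralizer of a torus, and it holds for the standard inclusions of orthogonal groups and of symplectic groups (Example~\ref{exa:positive}). On the other hand, it holds for $SU(n)\le U(n)$ only when $n\le2$ (Example~\ref{exa:SU}).

The substance of Theorem~\ref{thm:main} is that there is no obstruction beyond the rational one. We deduce this from a statement about flag manifolds, in which $\Gamma^\circ$ denotes the identity component of a group $\Gamma$ and $C_\Gamma(K)$ denotes a centralizer.

\begin{Thm}\label{thm:flag}
Let $\Gamma\le\Gamma'$ be connected compact Lie groups with maximal tori $T\le T'$. Suppose that
\begin{equation}\label{eq:C}
\Gamma\cap C_{\Gamma'}(K)^\circ=C_\Gamma(K)^\circ\qquad\text{for every closed subgroup }K\le T.
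\end{equation}
Then the restriction $H^*(\Gamma'/T';\bbZ)\to H^*(\Gamma/T;\bbZ)$ is surjective, and so is the restriction in complex cobordism.
\end{Thm}

For $\Gamma'=U(N)$, this says that the characteristic map $H^*(BT;\bbZ)\to H^*(\Gamma/T;\bbZ)$ is onto if all subgroups of $T$ have connected centralizers in~$\Gamma$. That case belongs to the classical theory of torsion primes of Borel, Demazure and Steinberg~\cite{Bor61,Dem73,Ste75}. Our proof does not use the classification of Lie groups.

The modules of~\cite{BDS15} live in the triangulated category $\SH(G)$, whereas those of Theorem~\ref{thm:main} are homotopy coherent. In positive codimension the two notions differ. Let us call $H\le G$ \emph{monadic} if the original statement holds verbatim, that is, if the Eilenberg--Moore functor $\SH(H)\to A^G_H\MMod_{\SH(G)}$ is an equivalence. This too can happen beyond finite index.

\begin{Thm}\label{thm:triang}
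Let $H$ be a closed subgroup of a compact Lie group~$G$.
\begin{enumerate}[\rm(a)]
\item If $H$ is a retract, as a Lie group, of an open subgroup of $G$, then $H\le G$ is monadic. If $H\le G$ is monadic, then the conditions of Theorem~\ref{thm:main} hold.
\item Suppose that $H$ is a semidirect product $T\rtimes\Pi$ of a torus and a finite group; for instance, $H$ is finite or abelian. Then $H\le G$ is monadic if and only if $H$ is a retract of an open subgroup of~$G$.
\item Neither implication in~{\rm(a)} can be reversed in general.
\end{enumerate}
\end{Thm}

In particular, a finite subgroup $H$ is monadic if and only if $H\cap G^\circ=1$, which sharpens~\cite[Thm.\,1.5]{BDS15}. Part~(c) disproves the natural guess that (b) holds for all~$H$. We do not have a group-theoretic description of all monadic subgroups, and we say nothing about the KK-theoretic and sheaf-theoretic results of~\cite{BDS15}. Note also that the new extensions are not finite \'etale in the sense of~\cite{San22}: if $\dim G/H>0$ then $H^*(G/H;\bbF_2)$ contains non-zero nilpotents, so $A^G_H$ is not separable.

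\smallbreak

Here is how the proof goes. In Section~\ref{se:general}, geometric fixed points reduce Theorem~\ref{thm:main} to a question about spectra with an action of a connected group. Rationally, that question is answered by Greenlees and Shipley~\cite[Thm.\,9.1]{GS11}, who identify induction with a restriction of scalars. With complex oriented coefficients, the unipotence theorems of~\cite{MNN17} answer it for groups with torsion-free cohomology. However, all connected compact Lie groups occur as Weyl groups, so we have to deal with torsion. This is the role of Theorem~\ref{thm:flag}, proved in Section~\ref{se:flag}. In Section~\ref{se:SH} we pass from complex cobordism to the sphere by the nilpotence theorem. Theorem~\ref{thm:triang} is proved in Sections~\ref{se:triang} and~\ref{se:counter}.

%------------------------------------------------------------------------------
\section{General approach}\label{se:general}
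%------------------------------------------------------------------------------

\subsection*{Conservativity}
We write $\Ind_H^G=G_+\wedge_H-$ for the left adjoint of restriction. The Wirthm\"uller isomorphism~\cite{LMS86} reads
\begin{equation}\label{eq:wirth}
\Coind_H^G(X)\simeq\Ind_H^G(X\wedge S^{-L}),
\end{equation}
where $L$ is the tangent representation of $G/H$ at the identity coset. In particular, coinduction preserves colimits. It also satisfies the projection formula~\cite[Lem.\,3.2]{BDS15}.

\begin{Lem}\label{lem:formal}
Conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main} are both equivalent to conservativity of\/ $\Ind_H^G$. Condition {\rm(c)} is equivalent to conservativity of\/ $\Ind_H^G$ on rational $H$-spectra.
\end{Lem}

\begin{proof}
Let $F:\cat C\to\cat D$ be a symmetric monoidal left adjoint between presentably symmetric monoidal stable $\infty$-categories. If its right adjoint $U$ is conservative, preserves colimits and satisfies the projection formula, then $\cat D\simeq U(\mathbf 1)\MMod_{\cat C}$ and $F$ becomes extension-of-scalars~\cite[Prop.\,5.29]{MNN17}. So (b) implies~(a). The converse holds because forgetting a module structure is conservative. The two forms of~(b) agree since the kernel of $\Coind_H^G$ is the right orthogonal of the compact objects $\Res^G_H\Sigma^\infty G/K_+$. Finally, \eqref{eq:wirth} lets us replace coinduction by induction, as $S^{-L}$ is invertible.
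\end{proof}

\subsection*{Weyl groups}
We use two standard facts about closed subgroups $K,L$ of a compact Lie group~$G$. First, $N_G(K)^\circ=K^\circ\cdot C_G(K)^\circ$. Second, the components of the compact manifold $(G/L)^K$ are the orbits of $C_G(K)^\circ$. By the first fact, the map $\pi_0W_H(K)\to\pi_0W_G(K)$ is injective if and only if
\begin{equation}\label{eq:W}
H\cap C_G(K)^\circ\subseteq K\cdot C_H(K)^\circ.
\end{equation}

\begin{Lem}\label{lem:inherit}
Suppose that $H\le G$ satisfies condition~{\rm(d)} of Theorem~\ref{thm:main}, and let $K\le H$ be closed. Then the groups $\Gamma=W_H(K)^\circ$ and $\Gamma'=W_G(K)^\circ$ satisfy~\eqref{eq:C}.
\end{Lem}

\begin{proof}
Let $\bar L=L/K$ be a closed subgroup of a maximal torus $T$ of~$\Gamma$, and let $hK\in\Gamma\cap C_{\Gamma'}(\bar L)^\circ$. The preimage $P\le N_G(K)$ of $C_{\Gamma'}(\bar L)^\circ$ normalizes~$L$, and $P\to W_G(L)$ factors through the connected group $P/K$. Hence $hL\in W_G(L)^\circ$. Condition~(d) for $L$ gives $hL\in W_H(L)^\circ$, that is, $h\in L\cdot C_H(L)^\circ$. The image of $L$ in $W_H(K)$ lies in $T\le C_\Gamma(\bar L)^\circ$. The image of $C_H(L)^\circ$ is connected and centralizes $\bar L$, so it also lies in $C_\Gamma(\bar L)^\circ$. Thus $hK\in C_\Gamma(\bar L)^\circ$. The other inclusion in~\eqref{eq:C} is clear.
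\end{proof}

\subsection*{Geometric fixed points}
For a closed subgroup $K\le H$, the geometric fixed point functor $\Phi^K$ takes $H$-spectra to spectra with an action of $W_H(K)$. It preserves colimits and sends $\Sigma^\infty Y$ to $\Sigma^\infty Y^K$. These functors are jointly conservative~\cite[Prop.\,3.3.10]{Sch18}.

\begin{Lem}\label{lem:Phi}
For $X\in\Sp_H$ and a closed subgroup $K\le H$, the map
\[
W_G(K)_+\wedge_{W_H(K)}\Phi^KX\longrightarrow\Phi^K\Ind_H^GX
\]
induced by the unit $X\to\Res^G_H\Ind_H^GX$ is the inclusion of a wedge summand. It is an equivalence if $N_G(K)$ acts transitively on $(G/H)^K$.
\end{Lem}

\begin{proof}
The group $N_G(K)$ has finitely many orbits on $(G/H)^K$, each open and closed. Choose representatives $g_iH$ with $g_1=1$, and put $K_i=g_i\inv Kg_i\le H$. The maps of the statement for the subgroups $K_i$, followed by conjugation, give a natural map
\[
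\bigvee_i W_G(K_i)_+\wedge_{W_H(K_i)}\Phi^{K_i}X\longrightarrow\Phi^K\Ind_H^GX.
\]
For $X=\Sigma^\infty H/L_+$ this is the equivalence obtained by decomposing $(G/L)^K$ over the orbits in $(G/H)^K$. Both sides preserve colimits, so it is an equivalence for all~$X$.
\end{proof}

%------------------------------------------------------------------------------
\section{Flag manifolds}\label{se:flag}
%------------------------------------------------------------------------------

In this section we prove Theorem~\ref{thm:flag}. Let $\Gamma\le\Gamma'$ be connected compact Lie groups with maximal tori $T\le T'$. Put $\Fl=\Gamma/T$ and $\Fl'=\Gamma'/T'$. Since $\Gamma\cap T'=T$, we have $\Fl\subseteq\Fl'$. Hypothesis~\eqref{eq:C} is not needed until Lemma~\ref{lem:generic}.

The failure of surjectivity is measured by a finite group scheme over Lubin--Tate space. At the least height where this group scheme is non-trivial, we show that it has a tangent vector which is not nilpotent. We then show that \eqref{eq:C} forces every tangent vector to be nilpotent.

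Flag manifolds and $BT$ have cell structures with only even cells. Their complex oriented cohomology therefore satisfies the K\"unneth and Leray--Hirsch theorems, which we use freely. We write $M^*_T(Z)=M^*(ET\times_TZ)$ for Borel cohomology.

\begin{Lem}\label{lem:rational}
The map $H^*(\Fl';\bbQ)\to H^*(\Fl;\bbQ)$ is surjective.
\end{Lem}

\begin{proof}
By Borel's theorem, the target is generated by the Chern classes of characters of~$T$. Every such character extends to~$T'$.
\end{proof}

\subsection*{A finite group scheme}
For a complex oriented theory $M$, let $I(M)$ be the quotient of $\widetilde M^*(\Fl)$ by the ideal generated by the image of $\widetilde M^*(\Fl')$. Then $I(M)=M^*\otimes_{\MU^*}I(\MU)$. Since $\widetilde M^*(\Fl)$ is nilpotent, $I(M)=0$ if and only if $M^*(\Fl')\to M^*(\Fl)$ is surjective.

Given a prime $p$ and $n\ge1$, let $E$ be the Lubin--Tate theory of height $n$ over $k=\overline\bbF_p$. Fix a coordinate $x\in\widetilde E^0(\mathbb{CP}^\infty)$ and let $u_i$ be the coefficient of $x^{p^i}$ in the $p$-series $[p](x)$. Then $E_0=W(k)[[u_1,\dots,u_{n-1}]]$. We write $I$ for the degree zero part of $I(E)$.

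\begin{Lem}\label{lem:threshold}
If $I(\MU)\neq0$, then for some $p$ and $n\ge 1$ the $E_0$-module $I$ is non-zero and of finite length.
\end{Lem}

\begin{proof}
The module $I(\MU)$ is the cokernel of the map induced by the diagonal $\Fl\to\Fl'\wedge\Fl_+$. So it is a finitely presented $\MU_*\MU$-comodule, concentrated in even degrees. By Landweber's filtration theorem~\cite{Lan76}, it has a finite filtration by comodules whose quotients are shifts of $\MU_*/(p,v_1,\dots,v_{m-1})$, for various primes $p$ and various $0\le m<\infty$. The case $m=0$ does not occur, by Lemma~\ref{lem:rational}. Choose a prime $p$ which occurs, and let $n$ be the least $m$ occurring with it. The functor $E_*\otimes_{\MU_*}-$ is exact on comodules~\cite{Lan76}. It sends the quotients of type $(p,n)$ to modules which are $k$ in degree zero, and it kills all the others.
\end{proof}

\begin{Cons}\label{cons:groupoid}
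Let $Z_j$ be the homotopy fibre product of $j+1$ copies of $BT$ over $B\Gamma$. Put
\[
R=E^0(Z_0)=E^0(BT)\qquad\text{and}\qquad\cH=E^0(Z_1)=E^0_T(\Fl).
\]
Then $R$ is a power series ring over $E_0$, the ring $\cH$ is finite free over $R$ through either projection, and $E^0(Z_j)=\cH\otimes_R\dots\otimes_R\cH$ with $j$ factors. Hence $\cG=\Spec\cH$ is a finite flat groupoid over $U=\Spec R$. This groupoid is well known; it is dual to the formal affine Demazure algebra of~\cite{CZZ16}, see also~\cite{LXZ23}.

The same construction for $\Gamma'$ gives $Z'_j$, $R'$, $\cH'$ and a groupoid $\cG'$ over~$U'$, with a morphism of groupoids $f:\cG\to\cG'$. As $T$ is a direct factor of $T'$, the map $U\to U'$ is a closed immersion. The base point of $Z_1'$ defines an $E_0$-point of $\cG'$, the identity arrow at the origin. Its preimage under $f$ is the kernel $\Spec Q$ of the map between the stabilizers of the origins. This is a finite group scheme over $E_0$, which need not be flat. Explicitly,
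\[
Q=\cH\big/\widetilde E^0(Z'_1)\cdot\cH=E^0(\Fl)\big/\widetilde E^0(\Fl')\cdot E^0(\Fl)=E_0\oplus I.
\]
The second equality holds because $R'\to R$ is onto, so that the ideal being divided out contains the augmentation ideal of~$R$.

Let $B$ be an $E_0$-algebra in which $p=0$. A \emph{tangent vector over $B$} is an $E_0$-linear map $\xi:Q\to B$ which kills $1$ and $I^2$. It is an element of the convolution algebra $\Hom_{E_0}(Q,B)$. If $\Delta:Q\to Q^{\otimes p}$ denotes the iterated comultiplication, then $\xi^p=\xi^{\otimes p}\circ\Delta$ is again a tangent vector, as usual in characteristic~$p$. When $B$ is not mentioned, we mean $B=k$.
\end{Cons}

\subsection*{Power operations}
Put $\cO=E^0(BC_p)=E_0[[t]]/[p](t)$, which is finite free over~$E_0$, and let $\tau=[p](t)/t\in\cO$ be the transfer of~$1$. Then $k\otimes\cO=k[t]/t^{p^n}$, and in this ring $\tau$ is a unit multiple of $t^{p^n-1}$. Since $E$ is an $\mathbb E_\infty$-ring~\cite{GH04}, it has a natural power operation
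\[
P:E^0(Z)\longrightarrow E^0(Z\times BC_p)=E^0(Z)\otimes_{E_0}\cO.
\]
We use its standard properties~\cite[Ch.\,VIII]{BMMS86}. It is multiplicative and unital, it satisfies $P(y)\equiv y^p$ modulo~$t$, and
\begin{equation}\label{eq:sum}
P\Big(\sum_i y_i\Big)=\sum_iP(y_i)+\tau\cdot\frac{(\sum_iy_i)^p-\sum_iy_i^p}{p},
\end{equation}
where the fraction stands for a polynomial with integer coefficients. So $P$ is a ring homomorphism modulo~$\tau$. Moreover, for the coordinate $x$ we have
\begin{equation}\label{eq:euler}
P(x)\equiv cx\pmod{x^2},\qquad\text{where }c=\text{(unit)}\cdot\prod_{a=1}^{p-1}[a](t).
\end{equation}
Indeed, the external power of a generator of $\widetilde E^0(S^2)$ is a Thom class for the complex regular representation of~$C_p$. Pulling back along the diagonal multiplies the generator by an Euler class of the reduced regular representation.

The next proof is modelled on the ``implication'' arguments of finite $H$-space theory (see~\cite{Kan88}), in which the last term of~\eqref{eq:sum} forces a non-trivial coproduct.

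\begin{Lem}\label{lem:nonnil}
If $I$ is non-zero and of finite length, then some tangent vector is not nilpotent in $\Hom_{E_0}(Q,k)$.
\end{Lem}

\begin{proof}
\emph{Step 1: $P$ acts on the tensor powers of~$Q$.}
The ring $Q^{\otimes j}$ is the quotient of $E^0(Z_j)$ by the ideal $J$ generated by the images of $\widetilde E^0(Z_1')$ under the $j$ maps $Z_j\to Z_1\to Z'_1$ given by consecutive factors. By naturality, $P$ sends these generators into $J\otimes\cO$. By multiplicativity and~\eqref{eq:sum}, it descends to an operation $Q^{\otimes j}\to Q^{\otimes j}\otimes\cO$ with the same properties. These operations commute with the counit, with $\Delta$, and with the $p$ inclusions $Q\to Q^{\otimes p}$, since all these are induced by maps of spaces. We extend tangent vectors $\cO$-linearly, so that $\xi(Py)\in k[t]/t^{p^n}$.

\smallbreak
\emph{Step 2: A divisibility.}
Put $q=p^{n-1}$. We claim that there is a non-zero space $\mathfrak n$ of tangent vectors, closed under $\xi\mapsto\xi^p$, such that
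\begin{equation}\label{eq:div}
t^q\text{ divides }\xi(Py)\qquad\text{for all }\xi\in\mathfrak n\text{ and }y\in I.
\end{equation}
The module $\omega=I/I^2$ is non-zero, since $I$ is nilpotent, and it has finite length. The operation $P$ induces an additive map $\omega\to\omega\otimes\cO$. This map vanishes modulo $t$, because $y^p\in I^2$. Now $\cO=E_0\oplus t\cO$, and multiplication by $t$ identifies $\cO/\tau$ with $t\cO$. Thus $P=t\widetilde P$ for an additive map
\[
\widetilde P:\omega\to\omega\otimes\cO/\tau\qquad\text{with}\qquad\widetilde P(ay)=P(a)\widetilde P(y)\quad\text{for }a\in E_0.
\]
If $n=1$, this proves the claim with $\mathfrak n$ the space of all tangent vectors.

Let $n\ge2$. Put $\mathfrak a=(p,u_1,\dots,u_{n-2})$ and $u=u_{n-1}$, so that $E_0/\mathfrak a=k[[u]]$. Modulo $\mathfrak a$ we have $[p](t)=t^qg(t)$ with $g(0)=u$, and $g$ has Weierstrass degree $(p-1)q$. So $D=k[[u,t]]/g$ is a quotient of $\cO/\tau$, and it is a discrete valuation ring with valuation $v(t)=1$ and $v(u)=(p-1)q$. Let $\phi:E_0\to D$ be the ring homomorphism induced by~$P$, and let $h(x)\in D[[x]]$ be the image of~$P(x)$. By~\eqref{eq:euler}, $h(x)=cx+\cdots$ with $v(c)=p-1$. Naturality of $P$ for the $p$-th power map of $\mathbb{CP}^\infty$ gives
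\[
[p]^\phi(h(x))=h([p](x))=cu\,x^q+\cdots,
\]
where $[p]^\phi$ is obtained by applying $\phi$ to the coefficients of~$[p]$. We compare terms of lowest order, using that $D$ is a domain. This yields $\phi(\mathfrak a)=0$ and $\phi(u)c^q=cu$. In particular,
\begin{equation}\label{eq:val}
v(u)-v(\phi(u))=(p-1)(q-1).
\end{equation}

Let $b\ge1$ be minimal with $u^b\omega\subseteq\mathfrak a\omega$. Define $\mathfrak n$ to be the space of reductions modulo $u$ of tangent vectors over $k[u]/u^b$. It is closed under $p$-th powers. It is non-zero, because $k[u]/u^b$ is a direct summand of $\omega/\mathfrak a\omega$. Let $\xi\in\mathfrak n$ have lift $\tilde\xi$, and let $\psi:\omega\to D/u^b$ be the map induced by $\tilde\xi\circ\widetilde P$. It is additive and satisfies $\psi(ay)=\phi(a)\psi(y)$. Hence it kills $\mathfrak a\omega$, and so $\phi(u)^b\psi(y)=0$ in $D/u^b$ for all~$y$. By~\eqref{eq:val}, $\psi(y)$ is divisible by $t^{b(p-1)(q-1)}$, and therefore by~$t^{q-1}$. The reduction of $\psi(y)$ in $D/u=k[t]/t^{(p-1)q}$ is the image of $\xi(\widetilde Py)\in k[t]/t^{p^n-1}$. Since $(p-1)q\ge q-1$, the element $\xi(\widetilde Py)$ is itself divisible by $t^{q-1}$. Multiplying by $t$ gives~\eqref{eq:div}.

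\smallbreak
\emph{Step 3: The coproduct.}
Let $\xi\in\mathfrak n$ and $y\in I$. Let $y_i\in Q^{\otimes p}$ be the pure tensor with $y$ in position $i$ and $1$ elsewhere. By the counit axiom,
\[
\Delta y=y_1+\dots+y_p+z_1+\dots+z_m,
\]
where each $z_j$ is a pure tensor with at least two entries in $I$ and all remaining entries equal to~$1$. We apply $P$ to this sum using~\eqref{eq:sum}, and then apply $\xi^{\otimes p}$.

Each summand $a_1\otimes\dots\otimes a_p$ contributes $\prod_i\xi(Pa_i)$ through the first term of~\eqref{eq:sum}. This vanishes if some $a_i=1$. Otherwise it is divisible by $t^{pq}=t^{p^n}=0$, by~\eqref{eq:div}. The last term of~\eqref{eq:sum} is a combination of products of $p$ summands. Such a product is killed by $\xi^{\otimes p}$ unless every position receives exactly one factor from~$I$. The only such product is $y_1\cdots y_p$, and its coefficient is $(p-1)!\equiv-1$. Therefore
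\[
\xi^p(Py)=\xi^{\otimes p}(P\Delta y)=-\tau\cdot\xi(y)^p\qquad\text{in }k[t]/t^{p^n}.
\]
As $\tau\ne0$ in this ring, $\xi\neq0$ implies $\xi^p\neq0$. Since $\mathfrak n$ is closed under $p$-th powers, no non-zero element of $\mathfrak n$ is nilpotent.
\end{proof}

\subsection*{The generic fibre}
We now use the hypothesis on centralizers. Put $\cV=E^0_T(\Fl')=R\otimes_{R'}\cH'$. The following is an application of the localization theorem, in the style of the character theory of~\cite{HKR00}.

\begin{Lem}\label{lem:generic}
If \eqref{eq:C} holds, then $\cV\to\cH$ is surjective after inverting~$p$.
\end{Lem}

\begin{proof}
By Nakayama's lemma, it suffices to prove surjectivity after tensoring with the residue field $\kappa$ of a prime $\mathfrak p\subset R$ not containing~$p$. The characters $\lambda$ of $T$ whose Euler class $e(\lambda)$ lies in $\mathfrak p$ form a subgroup. It is the annihilator $K^\perp$ of a closed subgroup $K\le T$. The map $R\to\kappa$ factors through $E^0(BK)=R/(e(\lambda):\lambda\in K^\perp)$.

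Let $Z$ be $\Fl$ or $\Fl'$. If $L\le T$ does not contain $K$, then some character trivial on $L$ is non-trivial on~$K$. Its Euler class lies outside $\mathfrak p$ and kills $E^*_T(T/L)$. By induction over cells, $E^0_T(Z)_{\mathfrak p}\cong E^0_T(Z^K)_{\mathfrak p}$. Put $C=C_\Gamma(K)^\circ$ and $C'=C_{\Gamma'}(K)^\circ$. The component of a point $gT$ of $\Fl^K$ is the flag manifold $C/gTg\inv$, and similarly for~$\Fl'$. By the Leray--Hirsch theorem,
\[
E^0_T(Z^K)\otimes_RE^0(BK)\cong E^0(Z^K\times BK)\cong E^0(Z^K)\otimes_{E_0}E^0(BK).
\]
Altogether $E^0_T(Z)\otimes_R\kappa\cong E^0(Z^K)\otimes_{E_0}\kappa$, compatibly with the inclusion $\Fl\subseteq\Fl'$.

Since $\kappa$ has characteristic zero, it remains to see that $\Fl^K\to(\Fl')^K$ is surjective on rational cohomology. Each component of $\Fl^K$ maps to a component of $(\Fl')^K$ by a map $C/gTg\inv\to C'/gT'g\inv$, to which Lemma~\ref{lem:rational} applies. So we only need injectivity on~$\pi_0$. Let $g_1T,g_2T\in\Fl^K$ and suppose that $g_2T'=c'g_1T'$ with $c'\in C'$. The torus $g_1T'g_1\inv$ contains $K$, so it lies in~$C'$. Hence $g_2g_1\inv\in\Gamma\cap C'$, which equals $C$ by~\eqref{eq:C}. Thus $g_1T$ and $g_2T$ lie in the same component of~$\Fl^K$.
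\end{proof}

To carry this information to the closed point, we use an analogue of Brauer characters.

\begin{Lem}\label{lem:nil}
If \eqref{eq:C} holds, then every tangent vector is nilpotent in $\Hom_{E_0}(Q,k)$.
\end{Lem}

\begin{proof}
Fix a tangent vector~$\xi$. By a \emph{representation} we mean an $\cH$-comodule which is finitely generated over~$R$. Equivalently, it is a finitely generated module over the dual algebra $\cH^\vee$, which is finite free over~$R$. The fibre $M\otimes_Rk$ of a representation at the closed point carries an action of the group scheme $\Spec(Q\otimes k)$, and hence of~$\xi$. If $M$ is free over $R$ or over $R/p$, put
\[
\ch(M)=\sum_{a\in k}m_a[a]\ \in\ \bbZ[k],
\]
where $m_a$ is the multiplicity of $a$ as an eigenvalue of $\xi$ on $M\otimes_Rk$, and $\bbZ[k]$ is the group ring of the additive group of~$k$. As $\xi$ acts on tensor products by the Leibniz rule, $\ch(M\otimes_RM')=\ch(M)\ch(M')$.

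\smallbreak
\emph{Step 1: Extending $\ch$ to the generic fibre.}
The ring $R/p$ is regular local. So every finitely generated $\cH^\vee/p$-module has a finite resolution by modules that are free over $R/p$: truncate a free resolution. By the resolution theorem, $\ch$ extends to the Grothendieck group $G_0(\cH^\vee/p)$ of all finitely generated modules. Next, there is a decomposition homomorphism
\[
G_0(\cH^\vee[1/p])\longrightarrow G_0(\cH^\vee/p),\qquad[M[1/p]]\mapsto[M/pM],
\]
where $M$ is any representation without $p$-torsion. It is well defined by the usual argument~\cite[\S15.2]{Ser77}: it suffices to compare lattices $pM\subseteq M'\subseteq M$, and for these there is an exact sequence $0\to M/M'\to M'/pM'\to M/pM\to M/M'\to0$. Composing, we get an additive map $\chi:G_0(\cH^\vee[1/p])\to\bbZ[k]$ such that $\chi(M[1/p])=\ch(M)$ whenever $M$ is free over~$R$.

\smallbreak
\emph{Step 2: A relation on the generic fibre.}
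The scheme $Y=\Spec\cV$ consists of the arrows of $\cG'$ with target in~$U$. The groupoid $\cG$ acts on it by composition, which makes $\cV$ a representation. Let $\cW$ be the regular representation, given by the action of $\cG$ on itself, and let $w$ be its rank. Both $\cV$ and $\cW$ are free over~$R$.

By Lemma~\ref{lem:generic}, $f:\cG\to\cG'$ is a closed immersion after inverting~$p$. So the action on $Y[1/p]$ is free, and defines a finite locally free equivalence relation. Such a relation on an affine scheme is effective, with an affine quotient $Y_0$ and a finite locally free quotient map~\cite[Exp.\,V, Thm.\,4.1]{SGA3}. By descent, equivariant vector bundles on $Y[1/p]$ are the same as vector bundles on~$Y_0$. In particular $\cW\otimes_R\cV[1/p]$ descends to a bundle $\cW_0$ of rank~$w$. On an affine scheme, virtual bundles of rank zero are nilpotent in $K_0$; see~\cite[\S II.4]{Wei13}. Thus $([\cW_0]-w)^N=0$ for some $N\ge1$. Pulling back to $Y[1/p]$ and forgetting the $\cV$-module structure, we get
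\[
\sum_{j=0}^N\binom Nj(-w)^{N-j}\big[\cW^{\otimes j}\otimes_R\cV[1/p]\big]=0\qquad\text{in }G_0(\cH^\vee[1/p]).
\]

\smallbreak
\emph{Step 3: Conclusion.}
Applying $\chi$ gives $(\ch(\cW)-w)^N\cdot\ch(\cV)=0$. The group scheme $\Spec Q$ acts trivially on the fibre of $\cV$, because it lies in the kernel of~$f$. So $\ch(\cV)=\rk\cV$ is a non-zero integer. The ring $\bbZ[k]$ is torsion-free and reduced, hence $\ch(\cW)=w$. This means that $\xi$ acts nilpotently on $\cW\otimes_Rk$. The regular representation $Q\otimes k$ of $\Spec(Q\otimes k)$ is a quotient of $\cW\otimes_Rk$, and it is a faithful module over $\Hom_{E_0}(Q,k)$. So $\xi$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
If $I(\MU)\ne0$, choose $p$ and $n$ as in Lemma~\ref{lem:threshold}. Then Lemmas~\ref{lem:nonnil} and~\ref{lem:nil} contradict each other. So $I(\MU)=0$, and hence also $I(H\bbZ)=0$.
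\end{proof}

%------------------------------------------------------------------------------
\section{Equivariant stable homotopy theory}\label{se:SH}
%------------------------------------------------------------------------------

Let $\Sp^{B\Gamma}$ be the $\infty$-category of spectra with an action of~$\Gamma$, that is, of modules over $\Sigma^\infty\Gamma_+$. We let groups act trivially on~$\MU$.

\begin{Lem}\label{lem:borel}
Let $\Gamma\le\Gamma'$ be connected compact Lie groups satisfying~\eqref{eq:C}. If $X\in\Sp^{B\Gamma}$ and $\Gamma'_+\wedge_\Gamma X=0$, then $X=0$.
\end{Lem}

\begin{proof}
Let $\cat L\subseteq\Sp^{B\Gamma}$ be the localizing subcategory generated by the compact object $\Sigma^\infty\Gamma'_+$. It contains the restriction of every object of $\Sp^{B\Gamma'}$. The hypothesis on $X$ implies that $(M\wedge X)_{h\Gamma}=0$ for all $M\in\cat L$. So it suffices to prove that $\Sigma^\infty\Gamma_+\in\cat L$.

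We first show that $\MU\wedge\Fl_+\in\cat L$. The tangent representation of $\Fl=\Gamma/T$ has a complex structure; let $d$ be its real dimension. By~\eqref{eq:wirth} and the Thom isomorphism, $\MU\wedge\Fl_+$ is coinduced from $\Sigma^d\MU\in\Sp^{BT}$. Hence
\[
[\Sigma^\infty Z_+,\MU\wedge\Fl_+]^{B\Gamma}\cong\MU^d_T(Z),
\]
naturally in the $\Gamma$-space~$Z$. By Theorem~\ref{thm:flag} and the Leray--Hirsch theorem, the map $\MU^*_T(\Fl')\to\MU^*_T(\Fl)$ is surjective. So the unit $\Sigma^\infty\Fl_+\to\MU\wedge\Fl_+$ extends equivariantly over $\Sigma^\infty\Fl'_+$. Extending $\MU$-linearly, we find that $\MU\wedge\Fl_+$ is a retract of $\MU\wedge\Fl'_+$. The latter is restricted from $\Gamma'$, so it lies in~$\cat L$.

Next we use an argument from~\cite{GS14,MNN17}. Write $T$ as a product of unit spheres $S(\lambda)$ of characters. The cofibre sequences $S(\lambda)_+\to S^0\to S^\lambda$ and the Thom isomorphism show that $\MU\wedge T_+$ lies in the thick subcategory of $\Sp^{BT}$ generated by~$\MU$. Inducing up to $\Gamma$ gives $\MU\wedge\Gamma_+\in\cat L$.

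Finally, let $\ell$ be the localization functor on $\Sp^{B\Gamma}$ with kernel~$\cat L$, and put $B=\ell(\Sigma^\infty\Gamma_+)$. The underlying spectrum of $B$ is the mapping spectrum $\mathrm{map}(\Sigma^\infty\Gamma_+,B)\simeq\mathrm{map}(B,B)$, so it is a ring spectrum. As $\cat L$ is compactly generated, $\ell$ preserves colimits, and therefore $\MU\wedge B\simeq\ell(\MU\wedge\Gamma_+)=0$. By the nilpotence theorem~\cite[Thm.\,1]{DHS88}, the kernel of $\pi_*B\to\MU_*B$ consists of nilpotent elements. It contains $1$, so $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (a) and (b) are equivalent by Lemma~\ref{lem:formal}, and (b) implies~(c). By the same lemma, we may work with induction in the remaining two implications.

(c)$\Rightarrow$(d). Suppose that $a\in W_H(K)$ lies in $W_G(K)^\circ$ but not in $W_H(K)^\circ$. Let $r_a$ be right translation by $a$ on $H/K$, and let $X$ be the rationalized telescope of $1-r_a$ on $\Sigma^\infty H/K_+$. Then $\pi_0\Phi^KX$ is the colimit of $\bbQ[\pi_0W_H(K)]$ along multiplication by $1-a$. This is non-zero, since $1-a$ is not nilpotent. So $X\ne0$. However, $r_a$ is $G$-homotopic to the identity on $G/K$. Hence $\Ind_H^GX$ is the telescope of a null map, and vanishes.

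(d)$\Rightarrow$(b). Suppose that $\Ind_H^GX=0$ and let $K\le H$ be closed. By Lemma~\ref{lem:Phi}, $W_G(K)_+\wedge_{W_H(K)}\Phi^KX=0$. Put $\Gamma=W_H(K)^\circ$ and $\Gamma'=W_G(K)^\circ$. By (d) we have $\Gamma'\cap W_H(K)=\Gamma$. So $\Gamma'\cdot W_H(K)\cong\Gamma'\times_\Gamma W_H(K)$, and this is a union of components of $W_G(K)$. It follows that $\Gamma'_+\wedge_\Gamma\Phi^KX=0$. Lemmas~\ref{lem:inherit} and~\ref{lem:borel} now give $\Phi^KX=0$. As $K$ was arbitrary, $X=0$.
\end{proof}

\begin{Exa}\label{exa:positive}
In each of the following cases \eqref{eq:W} holds for all $K$, so that $\Sp_H\simeq A^G_H\MMod_{\Sp_G}$.
\begin{enumerate}[(1)]
\item $H$ is a product of unitary groups, for instance a torus, and $G$ is arbitrary. Indeed, $C_H(K)$ is connected by Schur's lemma.
\item $H=SU(2)$ and $G$ is arbitrary. Indeed, either $K$ is abelian and $C_H(K)$ is connected, or $C_H(K)=\{\pm1\}\le K$.
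\item $H$ is the centralizer of a torus of~$G$. Indeed, $H\cap C_G(K)^\circ$ is the centralizer of a torus in a connected compact group, so it is connected.
\item $H\le G$ is one of the standard inclusions $O(n)\le O(m)$, $SO(n)\le SO(m)$ or $Sp(n)\le Sp(m)$. In the first and last cases, centralizers are products of classical groups indexed by the irreducible representations of~$K$. Passing from $H$ to $G$ enlarges only the factor of the trivial representation, by a standard inclusion, and this is injective on~$\pi_0$. The second case follows from the first, as the identity components of the centralizers are the same.
\end{enumerate}
\end{Exa}

%------------------------------------------------------------------------------
\section{Modules in the homotopy category}\label{se:triang}
%------------------------------------------------------------------------------

We turn to Theorem~\ref{thm:triang}. By~\cite[Thm.\,2.9]{BDS15} and the projection formula, $H\le G$ is monadic as soon as the counit $\Res^G_H\Coind_H^G\to\Id_{\SH(H)}$ has a natural section. We use this in the following form.

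\begin{Lem}\label{lem:retract}
Suppose that $\Id_{\SH(H)}$ is a retract of $\Res^G_H\circ\Psi$ for some functor $\Psi:\SH(H)\to\SH(G)$. Then $H\le G$ is monadic.
\end{Lem}

\begin{proof}
By adjunction, the retraction $\Res^G_H\Psi\to\Id$ factors naturally through the counit. So the counit has a natural section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}\,{\rm(a)} and~{\rm(b)}]
Let $r:G'\to H$ be a retraction from an open subgroup $G'\le G$, and let $r^*:\SH(H)\to\SH(G')$ be inflation. Then $\Res^{G'}_Hr^*\cong\Id$. Since $G'$ has finite index, $\Id_{\SH(G')}$ is a retract of $\Res^G_{G'}\Coind_{G'}^G$ by~\cite[Lem.\,3.3]{BDS15}. So Lemma~\ref{lem:retract} applies with $\Psi=\Coind_{G'}^Gr^*$. If $H\le G$ is monadic, then $\Coind_H^G$ is faithful and therefore kills no non-zero object. This proves~(a).

For (b), let $H=T\rtimes\Pi$ be monadic in~$G$. Faithfulness of $\Coind_H^G$ implies that the counit is a split epimorphism at every object; see~\cite[\S6]{BDS15}. So every $H$-spectrum $X$ is a retract of a restricted spectrum. Any map from $X$ to a restricted spectrum factors through the unit $X\to\Res^G_H\Ind_H^GX$, which is therefore a split monomorphism. We apply this to $X=\Sigma^\infty H/\Pi_+$.

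By (a) and Theorem~\ref{thm:main}\,(d) for $K=1$, we have $H\cap G^\circ=T$. So the open subgroup $G'=G^\circ H$ is $G^\circ\rtimes\Pi$. The stably split map $H/\Pi\to G/\Pi$ factors through $H/\Pi\to G'/\Pi$, which is thus stably split as well. As a map of $\Pi$-spaces, the latter is the inclusion $T\to G^\circ$ with the conjugation actions. Hence $H_1(T;\bbZ)\to H_1(G^\circ;\bbZ)$ has a $\Pi$-equivariant retraction. Homomorphisms from the connected compact group $G^\circ$ to a torus correspond bijectively to homomorphisms on~$H_1$. We obtain a $\Pi$-equivariant retraction $G^\circ\to T$, and thus a retraction $G'\to H$.
\end{proof}

%------------------------------------------------------------------------------
\section{Counterexamples}\label{se:counter}
%------------------------------------------------------------------------------

Our first example shows that condition~(d) of Theorem~\ref{thm:main} cannot be tested on abelian subgroups alone.

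\begin{Exa}\label{exa:SU}
Let $H=SU(n)$ with $n\ge3$, and let $G$ be $U(n)$ or $SU(n+1)$. Abelian subgroups of $H$ have connected centralizers in $H$, so they satisfy~\eqref{eq:W}. Now let $K\le H$ be the alternating group on $n+1$ letters in its standard irreducible representation. Then $C_H(K)$ is the group $\mu_n$ of scalars, which meets $K$ trivially. But $\mu_n$ lies in a circle in $G$ that centralizes~$K$. So \eqref{eq:W} fails, and $\Res^G_H$ is not an extension-of-scalars.
\end{Exa}

Next we construct a monadic subgroup which is not a retract. Let $\Pi$ be the alternating group on six letters. It is simple, and it is not a quotient of any closed subgroup of $SU(2)$. Let $\Omega$ be the disjoint union of the $\Pi$-sets $\Pi/L$ over all proper subgroups $L<\Pi$. Put
\begin{equation}\label{eq:example}
G=SU(2)^\Omega\rtimes\Pi\qquad\text{and}\qquad H=SU(2)\times\Pi,
\end{equation}
where $SU(2)$ is embedded diagonally.

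\begin{Lem}\label{lem:example}
The subgroup $H\le G$ of~\eqref{eq:example} is monadic, but it is not a retract of any open subgroup of~$G$.
\end{Lem}

\begin{proof}
The only open subgroup containing $H$ is~$G$. A retraction $G\to H$ would kill all but exactly one of the simple factors of $SU(2)^\Omega$. That factor would be normal in $G$, which is impossible as $\Pi$ has no fixed point in~$\Omega$.

Since $\Pi$ is perfect, its Burnside ring contains an idempotent $e$ whose mark is $1$ at $\Pi$ and $0$ at all proper subgroups~\cite{Dre69}. By inflation, $e$ splits every $H$-spectrum naturally as $X\cong eX\vee(1-e)X$. We verify the hypothesis of Lemma~\ref{lem:retract} one summand at a time.

For $L<\Pi$, put $G_L=SU(2)^\Omega\rtimes L$ and $H_L=SU(2)\times L$. The element $1-e$ is an integral combination of the classes $[\Pi/L]$ with $L$ proper. Therefore $(1-e)X$ is a natural retract of $\bigvee_{L<\Pi}(H/H_L)_+\wedge X$. Projection to an $L$-fixed coordinate gives a retraction $r_L:G_L\to H_L$. As $G/G_L=H/H_L$, we have natural isomorphisms
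\[
(H/H_L)_+\wedge X\cong\Ind_{H_L}^H\Res^H_{H_L}X\cong\Res^G_H\Ind_{G_L}^G\,r_L^*\Res^H_{H_L}X.
\]
This settles the summand $(1-e)X$.

For $eX$, consider $N=N_G(\Pi)=SU(2)^{\Omega/\Pi}\times\Pi$. Projection to one coordinate gives a retraction $r:N\to H$. The unit of induction provides a natural map
\begin{equation}\label{eq:unit}
X\cong\Res^N_Hr^*X\longrightarrow\Res^G_H\Ind_N^Gr^*X.
\end{equation}
It suffices to show that this becomes an equivalence after applying~$e$. The idempotent $e$ acts as zero on $\Phi^K$ unless $K\le H$ surjects onto~$\Pi$. In that case $K\cap\Pi$ is normal in $\Pi$. It is non-trivial, since otherwise $K$ would embed in $SU(2)$. So $K\ge\Pi$. Every homomorphism $\Pi\to SU(2)$ is trivial, so the only conjugate of $\Pi$ contained in $N$ is $\Pi$ itself. Hence $(G/N)^K$ is a single point, and $W_G(K)=W_N(K)$. By Lemma~\ref{lem:Phi}, the map~\eqref{eq:unit} is an equivalence on $\Phi^K$ for all such~$K$, as required.
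\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}\,{\rm(c)}]
Lemma~\ref{lem:example} shows that the first implication cannot be reversed. For the second, take $U(1)\le SU(2)$. It satisfies the conditions of Theorem~\ref{thm:main} by Example~\ref{exa:positive}. It is not a retract of $SU(2)$, so it is not monadic by Theorem~\ref{thm:triang}\,(b).
\end{proof}

%------------------------------------------------------------------------------
\end{document}
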